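\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks
\newcommand{\ab}{\bar\alpha}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\f}[2]{\tfrac{#1}{#2}}

\begin{document}

\begin{center}
{\large\bf Two-loop QCD corrections to $Z$ boson pair production\\
in TeV scale gravity models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
We extend the QCD prediction for the $ZZ$ invariant mass distribution in the
ADD model beyond next-to-leading order. The pure gravity term is given at order
$\alpha_s^2$ in all partonic channels, with exact dependence on the $Z$ mass. It
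includes a small contribution from gluons of equal helicity that is absent from
the published spin-2 soft-virtual coefficient. The interference with the standard
model, which vanishes for lepton pairs, does not vanish here. We show that to all
orders its soft-virtual part is the pure gravity one times a single infrared
finite coefficient per channel. For $Q\gg m_Z$ we compute through two loops, in
closed form, the gluon coefficient and the real part of the quark coefficient.
This takes the interference to NNLO soft-virtual and N$^3$LL accuracy.

\section{Introduction}

In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}, virtual
Kaluza-Klein (KK) gravitons enhance the production of $Z$ pairs of large invariant
mass $Q$ at the LHC. The cross section has three parts: the standard model (SM)
term, the pure gravity term, and their interference. Agarwal, Ravindran, Tiwari
and Tripathi \cite{ARTT} computed all three at next-to-leading order (NLO) in QCD
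and found $K$ factors between 1.8 and 2. Corrections of this size call for the
next order.

The SM term is known at next-to-next-to-leading order (NNLO) \cite{Cascioli},
with threshold resummation \cite{BDKP} and with electroweak corrections
\cite{ZZ26}. The graviton contributions to $ZZ$ production have been matched to
parton showers \cite{Frederix} and automated \cite{DDHMS}, but to our knowledge
they have remained at NLO. More is known for lepton pairs. There the two-loop form
factors \cite{FF} have led to soft-virtual \cite{SV} and complete \cite{Ahmed}
NNLO results, and to resummation at next-to-next-to-next-to-leading logarithmic
(N$^3$LL) accuracy \cite{DKS}. Those works need no interference term, because
spin-1 and spin-2 exchange do not interfere in the $Q$ distribution \cite{MRSN}.
The SM amplitude for $ZZ$ production does have a $J=2$ partial wave. The
interference therefore survives, and it is the leading effect of gravity when the
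fundamental scale is large.

In this paper we treat both graviton terms at order $\alpha_s^2$. The pure gravity
term follows from the dilepton one, as anticipated in \cite{Ahmed}, once an extra
virtual contribution is added. Our main result concerns the interference. We
reduce its soft-virtual part to the ratio of the $J=2$ partial wave of the SM
amplitude to the graviton amplitude. We then evaluate this ratio analytically from
the two-loop amplitudes of \cite{AGT,BDD}. Soft-virtual methods have been applied
before to the interference of the Higgs boson with its continuum background
\cite{Hint}. We do not compute the part of the ${\cal O}(\alpha_s^2)$ interference
that is regular at threshold, and we perform no convolution with parton densities.

Section 2 contains the derivation. Section 3 collects the cross section, the
checks and the size of the corrections, and Section 4 concludes. The two-loop
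integrands and their integrals are listed in the Appendix.

\section{Next-to-next-to-leading order computation}

The KK modes couple to the energy momentum tensor through
${\cal L}=-\frac{\kappa}{2}\sum_{\vec n}h^{\vec n}_{\mu\nu}T^{\mu\nu}$
\cite{GRW}. As in \cite{ARTT}, we keep the spin-2 modes, work at lowest order in
the electroweak couplings, and use $n_f$ massless quarks and no top quark. The
amplitude for partons $a,b$ to produce $ZZ+X$ is
\begin{equation}
M+\cS\,\tau,\qquad \tau=T^{ij}_{ab\to X}\,T^{ij}_{ZZ},\qquad
\cS=-\frac{\kappa^2}{2}\sum_{\vec n}\frac{1}{Q^2-m_{\vec n}^2+i0}.
\label{amp}
\end{equation}
Here $M$ is the SM amplitude, and $T^{ij}$ is the traceless spatial part of the
matrix element of $T^{\mu\nu}$ in the $ZZ$ rest frame. In the notation of
\cite{ARTT}, $\cS=-\kappa^2\cD_s/2$. We never use the form of $\cS(Q^2)$, so the
results also hold for a warped extra dimension. When the exchange is treated as a
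contact interaction, $\cS$ is real.

With $m$ the $Z$ mass and $\hat s$ the squared partonic energy, we write
\begin{equation}
z=\frac{Q^2}{\hat s},\quad \rho=\frac{m^2}{Q^2},\quad \beta=\sqrt{1-4\rho},\quad
\ab=\frac{\alpha_s(Q^2)}{2\pi},\quad b_0=\frac{11N-2n_f}{6}.
\end{equation}
The colour factors are $C_A=N$, $C_F=(N^2-1)/2N$ and $T_F=1/2$. The couplings of
the $Z$ boson enter through
\begin{equation}
g_f^2=\frac{e^2\,(C_v^2+C_a^2)}{4\sin^2\theta_W\cos^2\theta_W},\qquad
g_\Sigma^2=\sum_{f=1}^{n_f}g_f^2,\qquad \eta_q=\frac{g_\Sigma^2}{g_q^2},
\end{equation}
where $C_v=T_3^f-2Q_f\sin^2\theta_W$ and $C_a=T_3^f$. We set $\mu_R=\mu_F=Q$.

\subsection{Leading order}

For a massive vector field, $T^{ij}$ is the traceless part of
$-E^iE^j-B^iB^j+m^2Z^iZ^j$. Let the bosons move along $\pm\hat k$, let $e_{1,2}$
be transverse polarization vectors, and put
$\delta_\perp^{ij}=\delta^{ij}-\hat k^i\hat k^j$. For transverse (T) and
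longitudinal (L) bosons the matrix elements are the traceless parts of
\begin{align}
{\rm TT}:&\quad \f12Q^2\big(e_1^ie_2^j+e_2^ie_1^j-\delta_\perp^{ij}\,e_1\!\cdot e_2\big)
 +2m^2\delta_\perp^{ij}\,e_1\!\cdot e_2,\nonumber\\
{\rm TL}:&\quad mQ\,(e_1^i\hat k^j+\hat k^ie_1^j),\qquad\qquad
{\rm LL}:\quad (\f12Q^2+2m^2)\,\hat k^i\hat k^j .
\label{TZZ}
\end{align}
In units of $Q^4$, the squared norms are $1$ for each of the two states with
$|J_{\hat k}|=2$, $8\rho^2/3$ for each of the other two TT states, $2\rho$ for
each of the four TL states, and $(1+4\rho)^2/6$ for LL. They add up to $2wQ^4$,
where
\begin{equation}
w=\f{13}{12}+\f{14}{3}\rho+4\rho^2
\end{equation}
is the factor familiar from the graviton width \cite{GRW}. A massless fermion pair
has two states, each of squared norm $Q^4/4$.

The Born interference of \cite{ARTT}, taken in four dimensions, is
\begin{equation}
\overline{|M^{(0)}|^2}_{q\bar q,int}=\frac{g_q^2\,\re\cS}{N}
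\Big[t^2+u^2-5m^2(t+u)+10m^4+\frac{m^4(t+u)(t+u-3m^2)}{tu}\Big].
\label{born}
\end{equation}
We average this and the pure gravity term over the scattering angle, using
$t+u=-Q^2(1-2\rho)$ and $t-u=Q^2\beta\cos\theta$. The averages are
$g_q^2\,\re\cS\,Q^4h/N$ and $|\cS|^2Q^8w/40N$ respectively, with
\begin{equation}
h=\f23+\f73\rho+2\rho^2+\frac{4\rho^2(1+\rho)}{\beta}\ln\frac{1+\beta}{1-\beta}.
\end{equation}
At this order the interference is therefore included by the replacement
\begin{equation}
|\cS|^2\to|\cS|^2+2R_q^{(0)}\,\re\cS,\qquad
R_q^{(0)}=\frac{20\,g_q^2\,h}{Q^4\,w}\;\xrightarrow{\rho\to0}\;
\frac{160}{13}\frac{g_q^2}{Q^4}.
\label{R0}
\end{equation}

\subsection{The pure gravity term}

QCD corrections affect only the first factor of $\tau$ in eq.~(\ref{amp}).
Consider $T^{ij}_{ZZ}T^{kl*}_{ZZ}$, summed over polarizations and integrated over
the direction of the $Z$ bosons. It is a rotation invariant operator on the
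five-dimensional spin-2 space. By Schur's lemma it is a multiple of the identity
$P$ on that space, and the trace fixes the multiple:
\begin{equation}
\frac12\int d\Phi_2\sum T^{ij}_{ZZ}T^{kl*}_{ZZ}
=\frac12\,\frac{\beta}{8\pi}\,\frac{2wQ^4}{5}\,P^{ij,kl}
=\frac{\beta wQ^4}{40\pi}\,P^{ij,kl}.
\end{equation}
For one lepton flavour the same argument gives $Q^4P^{ij,kl}/80\pi$. To all orders
in $\alpha_s$ and in every partonic channel, the pure gravity term is thus
$2\beta w$ times the dilepton one:
\begin{equation}
\frac{d\hat\sigma^{gr}_{ab}}{dQ^2}=\frac{\beta wQ^4}{80\pi^2}\,|\cS|^2\,z\,\Delta_{ab}(z).
\label{grav}
\end{equation}
We normalize the $\overline{\rm MS}$ coefficient functions $\Delta_{ab}$ as in
\cite{SV}. Their Born values are $\Delta^0_a\,\delta(1-z)$, with
$\Delta^0_q=\pi/(8N)$ and $\Delta^0_g=\pi/(2N^2-2)$. They are given through
$\ab^2$ in \cite{SV,Ahmed}, except for one term which we now derive.

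Let the beams lie along $\hat z$, and let $\hat n$ be normal to the scattering
plane. We choose every circular polarization vector so that
$e\cdot\hat n=1/\sqrt2$. Helicity conservation forces a massless quark pair to
have $J_z=\pm1$, so $T^{ij}_{q\bar q}$ is its tree value times one form factor
$F_q$. A colour singlet gluon pair allows two structures,
\begin{equation}
T^{ij}_{gg}\big|_{J_z=\pm2}=Q^2F_g\,e^ie^j,\qquad
T^{ij}_{gg}\big|_{J_z=0}=Q^2\,G\,\big(\hat z^i\hat z^j-\f13\delta^{ij}\big).
\label{Tgg}
\end{equation}
The equal-helicity form factor $G$ starts at one loop and is known from studies of
the trace anomaly \cite{TJJ}. We rederive it, because we need its sign in the
present phase convention.

Take first a massive complex scalar of charge $e$ in the loop. On the cut, let its
velocity be $v\hat p$, with $c=\hat p\cdot\hat z$. The tree amplitude from two
photons with $J_z=0$ is $-2e^2(1-v^2)/(1-v^2c^2)$. The scalar pair has
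$T^{ij}=\frac12Q^2v^2(\hat p^i\hat p^j-\frac13\delta^{ij})$. Unitarity gives
\begin{equation}
\im G=-\frac{e^2}{16\pi}\,v^3(1-v^2)\int_0^1dc\,\frac{P_2(c)}{1-v^2c^2}.
\end{equation}
The $J_z=0$ structure contains two field strengths and two further momenta, so $G$
vanishes at $Q^2=0$. We subtract the dispersion relation there and let the scalar
mass go to zero. With $ds/s=2v\,dv/(1-v^2)$,
\begin{equation}
G=-\frac1\pi\int\frac{ds}{s}\,\im G
=\frac{e^2}{8\pi^2}\sum_{k\ge0}\frac{2k}{(2k+1)(2k+3)(2k+5)}=\frac{e^2}{96\pi^2}.
\end{equation}
The supersymmetric Ward identity makes this helicity amplitude vanish for a
complete multiplet in the loop. As for scattering amplitudes \cite{BDK}, a Dirac
fermion then counts as $-2$ complex scalars, and the gluon as one complex adjoint
scalar. So $e^2\to g_s^2(N-n_f)$, and
\begin{equation}
G=\frac{\ab}{12}\,(N-n_f).
\label{G}
\end{equation}

The two tensors in eq.~(\ref{Tgg}) have squared norms $Q^4|F_g|^2$ and
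$\frac23Q^4G^2$. The second adds to the gluon coefficient function the term
\begin{equation}
\delta\Delta_{gg}=\Delta_g^0\;\ab^2\,\frac{(N-n_f)^2}{216}\;\delta(1-z).
\label{extra}
\end{equation}
A form factor defined by projection on the tree amplitude does not see $G$.
Indeed, the $n_f^2\,\delta(1-z)$ coefficient printed in \cite{SV} is
$\frac{1225}{1296}+\frac23\z_2=|\frac{35}{36}+\frac{i\pi}{3}|^2$. This is the
square of the finite quark loop part of $F_g$ alone. Ref.~\cite{Ahmed} takes its
two-loop virtual terms from the same form factors. In what follows, $\Delta_{ab}$
consists of the soft-virtual terms of \cite{SV}, the term (\ref{extra}), and the
regular terms of \cite{Ahmed}.

\subsection{The interference to all orders}

Let $M_a$ and $\tau_a$, with $a=q,g$, be the all-loop amplitudes for
$a\bar a\to ZZ$. Write $\langle A|B\rangle=\int d\Phi_2\sum A^*B$, where the sum
runs over spins and colours. We use two standard results on the production of a
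colourless state.

\begin{enumerate}
\item The infrared poles of the renormalized amplitude are removed by a
multiplicative factor that depends only on the incoming partons
\cite{Catani,CCFFG}.
\item The soft-virtual part of the cross section consists of the terms
$\delta(1-z)$ and $\cD_k=[\ln^k(1-z)/(1-z)]_+$. It equals the squared finite
amplitude, integrated over the Born phase space, times a process independent
distribution in $z$ \cite{CCFFG,thr}.
\end{enumerate}

Define
\begin{equation}
R_a=\frac{\langle\tau_a|M_a\rangle}{\langle\tau_a|\tau_a\rangle}.
\label{Rdef}
\end{equation}
By the first result the singular factor cancels in this ratio. Hence $R_a$ is
finite, is independent of the subtraction scheme, and can be computed from finite
remainders in four dimensions. It is also independent of $\mu_R$, since neither
$T^{\mu\nu}$ nor the weak current is renormalized. As $\tau_a$ is a pure $J=2$
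wave, only that wave of $M_a$ contributes. By definition,
\begin{equation}
\langle M_a+\cS\tau_a|M_a+\cS\tau_a\rangle
=\langle M_a|M_a\rangle+\big[\,|\cS|^2+2\re(\cS^*R_a)\big]\langle\tau_a|\tau_a\rangle .
\label{square}
\end{equation}
We apply the second result to $M_a+\cS\tau_a$ and compare the terms linear and
quadratic in $\cS$. The quadratic term is the soft-virtual part of
eq.~(\ref{grav}). Therefore
\begin{equation}
\frac{d\hat\sigma^{int}_{a\bar a}}{dQ^2}\bigg|_{sv}
=\frac{\beta wQ^4}{80\pi^2}\;2\re(\cS^*R_a)\;z\,\Delta^{sv}_{a\bar a}(z)
\label{int}
\end{equation}
to all orders in $\alpha_s$ and for any $m/Q$. Through two loops,
eq.~(\ref{Rdef}) is a single angular integral of the known $ZZ$ amplitudes
\cite{VV}.

\subsection{The two-loop coefficients}

We now evaluate $R_a$ at leading power in $m/Q$, which is the region where the
signal is sought. By current conservation, each longitudinal $Z$ suppresses the SM
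amplitude by $m/Q$. The TT amplitudes become those for two photons, with
$e^2Q_f^2\to g_f^2$ after the sum over chiralities. Closed quark loops with a
single $Z$ cancel within degenerate doublets, and we drop them. The graviton
amplitude has no poles in $t$ or $u$, and all the integrals below converge at
$m=0$. The LL state must still be kept in $\langle\tau_a|\tau_a\rangle$. We define
\begin{gather}
x=-t/Q^2,\quad y=1-x,\quad X=\ln x,\quad Y=\ln y,\quad \tX=X+i\pi,\quad \tY=Y+i\pi,\nonumber\\
E_X=\tX^2+\pi^2,\qquad E_Y=\tY^2+\pi^2,\qquad E_W=(X-Y)^2+\pi^2 .
\end{gather}
All finite remainders are in the scheme of \cite{Catani}. Those of the form
factors are $1+\ab\,\phi_a^{(1)}+\ab^2\phi_a^{(2)}+\dots$, with \cite{ARTT,MRSN}
\begin{equation}
\phi_q^{(1)}=-5C_F,\qquad \phi_g^{(1)}=\f1{36}(35n_f-203N).
\end{equation}

\paragraph{Gluon fusion.}
For $J_z=\pm2$, eqs.~(\ref{TZZ}) and (\ref{Tgg}) give $\tau_g=Q^4F_g\,y^2$ and
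$Q^4F_g\,x^2$ for the two TT states, and $|\tau_g|=Q^4|F_g|\,xy$ for LL. The
denominator of $R_g$ is thus proportional to
$\int_0^1dx\,(x^4+y^4+x^2y^2)=\frac{13}{30}$. For $J_z=0$ we use
$(\hat z\cdot e)^2=-2xy$ for the outgoing polarization vector, and find
$\tau_g=-2Q^4G\,xy$ for the same two TT states.

The finite SM amplitude, without its colour factor $\delta^{ab}$, is \cite{BDD}
\begin{equation}
M_g=2\ab\,g_\Sigma^2\Big[M^{(1)}+\ab\Big(i\pi b_0M^{(1)}+NF^{L}-\frac1NF^{SL}\Big)\Big].
\label{Mg}
\end{equation}
For the helicities at which $\tau_g\propto y^2$,
\begin{equation}
y^2M^{(1)}=-\f12(1+x^2)E_X-(1-x^2)\tX-y^2 .
\end{equation}
The other TT state follows from $x\leftrightarrow y$. For $J_z=0$ one has
$M^{(1)}=1$.

These amplitudes are in our phase convention. To see this, note that the
coefficient of the eight-dimensional box in a one-loop amplitude comes from loop
momenta along $\hat n$. It is therefore proportional to $\prod_i(e_i\cdot\hat n)$,
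which with our choice is the same for all helicities. The same holds for the
amplitudes in eq.~(3.6) of \cite{BDD}. The remaining overall sign is fixed by
unitarity, as shown in Section 3.

Inserting these amplitudes in eq.~(\ref{Rdef}) gives
\begin{equation}
R_g=\frac{120}{13}\frac{g_\Sigma^2}{Q^4}\big(\ab\,c_1+\ab^2c_2\big),\qquad
c_1=\int_0^1dx\,y^2M^{(1)}=-\frac{13}{27}+\frac{4\pi i}{9},
\label{Rg}
\end{equation}
and
\begin{equation}
c_2=\big(i\pi b_0-\phi_g^{(1)}\big)c_1+Nf^L-\frac1Nf^{SL}-\frac{N-n_f}{36}.
\end{equation}
The last term is the $J_z=0$ contribution $-2G\int_0^1dx\,xy$, divided by $\ab$.
The integrals $f^{L,SL}=\int_0^1dx\,y^2F^{L,SL}$ are done in the Appendix:
\begin{align}
f^L&=\f{2335}{216}+\f{866}{135}\z_2-\f{94}{9}\z_3+i\pi\big(\f{94}{9}\z_2-\f{553}{36}\big),\nonumber\\
f^{SL}&=-\f{635}{486}-\f1{15}\z_2+\f49\z_3+i\pi\big(\f{133}{81}-\f23\z_2\big).
\label{fL}
\end{align}
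The two-loop gluon coefficient is then
\begin{align}
c_2={}&N\Big[\f{15683}{1944}+\f{206}{135}\z_2-\f{94}{9}\z_3
 +i\pi\big(\f{94}{9}\z_2-\f{4451}{324}\big)\Big]
 +n_f\Big[\f{241}{486}+\f89\z_2-\f{22}{81}i\pi\Big]\nonumber\\
&+\frac1N\Big[\f{635}{486}+\f1{15}\z_2-\f49\z_3+i\pi\big(\f23\z_2-\f{133}{81}\big)\Big].
\label{c2}
\end{align}

\paragraph{Quark annihilation.}
For one TT state the tree amplitudes are $M^{(0)}_q=2g_q^2\sqrt{y/x}$ and
$\tau^{(0)}_q=Q^4\sqrt{xy^3}$. The other has $x\leftrightarrow y$, and the
relative sign agrees with eq.~(\ref{born}). For both states,
\begin{equation}
\tau_q=F_q\,\frac{Q^4\,xy}{2g_q^2}\,M_q^{(0)} .
\end{equation}
So the $J=2$ projection is the $xy$ moment of the spin-summed interference of the
loop and tree SM amplitudes. Let $\Phi_n(x)$ be this interference for the $n$-loop
finite remainder, divided by the squared tree amplitude. Then
\begin{equation}
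R_q=R_q^{(0)}\,\frac{1+\ab\,p_1+\ab^2p_2}{1+\ab\,\phi_q^{(1)}+\ab^2\phi_q^{(2)}}
\equiv R_q^{(0)}\big(1+\ab\,r_1+\ab^2r_2\big),\qquad
p_n=\frac32\int_0^1dx\,(x^2+y^2)\,\Phi_n ,
\label{Rq}
\end{equation}
up to terms of order $\ab^3$. From \cite{AGT},
\begin{align}
(x^2+y^2)\,\Phi_1&=\f12C_F\big[(1+x^2)E_X+y(3-x)\tX-7x^2\big]+(x\leftrightarrow y),\\
(x^2+y^2)\,\re\Phi_2&=\f18\,xy\,C_F\big[C_FB+C_AD+n_fE+T_F\eta_qA\big],
\label{Phi2}
\end{align}
with $A,B,D,E$ given in the Appendix. At one loop we need
$\int_0^1dx\,(1+x^2)E_X=\frac{56}{27}-\frac{20}9i\pi$ and
$\int_0^1dx\,y(3-x)\tX=-\frac{19}9+\frac43i\pi$. These give
$p_1=-C_F(\frac{32}9+\frac43i\pi)$, and so
\begin{equation}
r_1=p_1-\phi_q^{(1)}=C_F\Big(\frac{13}{9}-\frac{4\pi i}{3}\Big).
\label{r1}
\end{equation}
At two loops the Appendix gives
\begin{align}
\re p_2={}&C_F^2\big(-\f{16661}{2592}+\f{721}{180}\z_2-\f72\z_3-\f{11}2\z_4\big)
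+C_FC_A\big(-\f{18497}{2592}-\f{461}{360}\z_2+\f{563}{72}\z_3+\f{93}{16}\z_4\big)\nonumber\\
&+C_Fn_f\big(\f{3349}{1296}-\f{11}{36}\z_2-\f1{36}\z_3\big)
+C_FT_F\eta_q\big(-\f{3619}{162}-\f{16}9\z_2+\f{56}3\z_3\big),\label{p2}\\[1ex]
\re\phi_q^{(2)}={}&C_F^2\big(\f{1093}{96}+\f{45}4\z_2-\f{31}2\z_3-\f{11}2\z_4\big)
+C_FC_A\big(-\f{63181}{2592}-\f{65}8\z_2+\f{1235}{72}\z_3+\f{93}{16}\z_4\big)\nonumber\\
&+C_Fn_f\big(\f{4805}{1296}+\f54\z_2-\f1{36}\z_3\big).\label{phi2}
\end{align}
Since $r_2=p_2-\phi_q^{(2)}-\phi_q^{(1)}r_1$, we obtain
\begin{align}
\re r_2={}&C_F^2\big(-\f{6863}{648}-\f{326}{45}\z_2+12\z_3\big)
+C_FC_A\big(\f{11171}{648}+\f{308}{45}\z_2-\f{28}3\z_3\big)\nonumber\\
&-C_Fn_f\big(\f{91}{81}+\f{14}9\z_2\big)
+C_FT_F\eta_q\big(-\f{3619}{162}-\f{16}9\z_2+\f{56}3\z_3\big).
\label{r2}
\end{align}
We have not evaluated $\im r_2$. It is given by eq.~(\ref{Rq}) with the complex
amplitudes of \cite{hel}. At NNLO it multiplies only $\im\cS\,\delta(1-z)$, so it
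drops out when $\cS$ is real.

\section{Results}

Eqs.~(\ref{grav}) and (\ref{int}) combine into
\begin{equation}
\boxed{\;\frac{d\hat\sigma_{ab}}{dQ^2}=\frac{d\hat\sigma^{sm}_{ab}}{dQ^2}
+\frac{\beta wQ^4}{80\pi^2}\,z\Big[\,|\cS|^2\Delta_{ab}(z)
+2\re(\cS^*R_a)\,\delta_{b\bar a}\,\Delta^{sv}_{a\bar a}(z)+\Omega_{ab}(z)\Big]\;}
\label{main}
\end{equation}
for $Z$ bosons integrated over all directions. The coefficients $R_a$ are defined
by eq.~(\ref{Rdef}). For $Q\gg m$ they are given by eqs.~(\ref{Rg}), (\ref{c2}),
(\ref{Rq}), (\ref{r1}) and (\ref{r2}). The remainder $\Omega_{ab}$ is the part of
the interference that is integrable at $z=1$. It vanishes at leading order, and
its ${\cal O}(\alpha_s)$ term is contained in the calculation of \cite{ARTT}. Its
${\cal O}(\alpha_s^2)$ term is the only NNLO contribution that
eq.~(\ref{main}) leaves undetermined.

We first describe three checks.
\begin{enumerate}
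\item At one loop, the $q\bar q$ cut of the $J=2$ wave of $M_g$ must be
$R_q^{(0)}$ times that of $\tau_g$. Each flavour contributes $\ab\pi/3$ to
$\im F_g$, so unitarity requires $\im R_g=\frac{\pi}{3}\ab\sum_qR_q^{(0)}$.
Eq.~(\ref{Rg}) satisfies this, because
$\frac{120}{13}\cdot\frac49=\frac{160}{13}\cdot\frac13$. This fixes the sign of
eq.~(\ref{Mg}) and tests its normalization.
\item At one loop $\tau_q$ has a two-gluon cut, which $M_q$ lacks. That cut is
$\pi$ times the anomalous dimension that mixes the quark and gluon parts of
$T^{\mu\nu}$ \cite{CHW}. Hence
$\im r_1=-\pi\int_0^1dx\,xP_{gq}(x)=-\frac43\pi C_F$, as in eq.~(\ref{r1}).
\item Eqs.~(\ref{p2}) and (\ref{phi2}) come from independent two-loop
calculations. Their $\z_4$ terms agree in each colour structure and cancel in
$r_2$, just as $c_2$ has no term of weight four.
\end{enumerate}

The soft-virtual functions have the expansion
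$\Delta^{sv}_{a\bar a}=\Delta_a^0[\delta(1-z)+\ab\,\Sigma_a^{(1)}+\ab^2\Sigma_a^{(2)}+\dots]$.
With $\delta\equiv\delta(1-z)$, the terms needed for the interference are \cite{SV}
\begin{align}
\Sigma_q^{(1)}={}&C_F\big[(4\z_2-10)\delta+8\cD_1\big],\qquad
\Sigma_g^{(1)}=\big[N(4\z_2-\f{203}{18})+\f{35}{18}n_f\big]\delta+8N\cD_1,\nonumber\\
\Sigma_q^{(2)}={}&C_F^2\big[(\f{2293}{48}-\f{35}2\z_2-31\z_3+\z_4)\delta
+64\z_3\cD_0-(80+32\z_2)\cD_1+32\cD_3\big]\nonumber\\
&+C_FC_A\big[(-\f{5941}{144}+\f{82}9\z_2+23\z_3-\f32\z_4)\delta
+(-\f{404}{27}+\f{44}3\z_2+14\z_3)\cD_0\nonumber\\
&\hspace{2cm}+(\f{268}9-8\z_2)\cD_1-\f{44}3\cD_2\big]\nonumber\\
&+C_Fn_f\big[(\f{461}{72}-\f{16}9\z_2+2\z_3)\delta+(\f{56}{27}-\f83\z_2)\cD_0
-\f{40}9\cD_1+\f83\cD_2\big].
\end{align}
For $N=3$ and $n_f=5$ our coefficients are
\begin{equation}
r_1=1.926-5.585\,i,\quad \re r_2=30.20-1.884\,\eta_q,\quad
c_1=-0.481+1.396\,i,\quad c_2=4.15+27.61\,i .
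\end{equation}
The combinations that enter eq.~(\ref{main}) are then
\begin{align}
\frac{\re R_q\;\Delta^{sv}_{q\bar q}}{R_q^{(0)}\Delta_q^0}={}&\delta
+\ab\,\big[-2.63\,\delta+10.67\,\cD_1\big]
+\ab^2\big[(29.07-1.884\,\eta_q)\,\delta\nonumber\\
&+225.3\,\cD_0-178.4\,\cD_1-40.9\,\cD_2+56.9\,\cD_3\big],\\[1ex]
\frac{13\,Q^4}{120\,g_\Sigma^2}\,\frac{R_g\,\Delta^{sv}_{gg}}{\Delta_g^0}={}&
\ab\,(-0.481+1.396\,i)\,\delta\nonumber\\
&+\ab^2\big[(6.26+21.51\,i)\,\delta+(-11.56+33.51\,i)\,\cD_1\big].
\end{align}

Table~\ref{tab:R} shows $R_a$ order by order for a coupling typical of $Q=1$~TeV.
The real part of $R_q$ grows by $2.7\%$ at one loop and by a further $0.4\%$ at
two loops. For real $\cS$, the quark channel interference therefore has the same
soft-virtual $K$ factor as the quark channel gravity term to about $3\%$. For real
positive $\cS$ the gluon interference is destructive. The two-loop term reduces
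$|\re R_g|$ by $12\%$ and raises $\im R_g$ by $28\%$. At this $Q$, the mass
correction to the Born coefficient (\ref{R0}) is $-0.5\%$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & tree & through one loop & through two loops\\ \hline
$Q^4\,\re R_u$ & 0.484 & 0.498 & 0.499\\
$Q^4\,\re R_d$ & 0.624 & 0.641 & 0.644\\
$Q^4\,\re R_g$ & 0 & $-0.0144$ & $-0.0126$\\
$Q^4\,\im R_g$ & 0 & 0.0417 & 0.0532
\end{tabular}
\caption{The closed forms for $Q\gg m$, evaluated at $\ab=0.014$,
$\alpha^{-1}=128.89$ and $\sin^2\theta_W=0.231$. Here $\eta_u=5.87$ and
$\eta_d=4.55$.}
\label{tab:R}
\end{table}

By eq.~(\ref{grav}), the hadronic $K$ factor and the relative scale dependence of
the pure gravity term are those of the graviton contribution to lepton pairs. For
that process, Ref.~\cite{Ahmed} finds that the NNLO corrections add about $10\%$.
The term (\ref{extra}) is needed for an exact NNLO coefficient, but it is
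numerically negligible for $n_f=5$.

Eq.~(\ref{square}) has two further consequences. First, $R_a$ does not depend on
$z$. Multiplying the resummed dilepton coefficient functions of \cite{DKS},
supplemented by eq.~(\ref{extra}), by $2\re(\cS^*R_a)$ therefore resums the
interference. The two-loop $R_a$ is what N$^3$LL accuracy requires, and it also
fixes every $\cD_k$ term at order $\alpha_s^3$. Second, the hard function at small
transverse momentum of the pair is also a squared finite amplitude \cite{qT}. The
same factor thus gives the two-loop hard function of the interference. With
$q_T$ subtraction, the missing term of $\Omega_{ab}$ then needs only an NLO
calculation of $ZZ$ plus one jet.

\section{Summary and Conclusions}

We have taken the graviton contributions to the $ZZ$ invariant mass distribution
one order in $\alpha_s$ beyond \cite{ARTT}. The pure gravity term is given at NNLO
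for any $m/Q$, including the equal-helicity term (\ref{extra}), which also applies
to lepton pairs. The soft-virtual interference is fixed to all orders by the
finite ratios $R_q$ and $R_g$. For $Q\gg m$ we computed $R_g$ and $\re R_q$
through two loops. For a real graviton propagator sum, this determines the
interference explicitly at NNLO soft-virtual and N$^3$LL accuracy. For a complex
sum, the single constant $\im r_2$ is left as a one-dimensional integral. The
regular ${\cal O}(\alpha_s^2)$ interference, top quark loops and cuts on the
individual $Z$ bosons are not included.

\section{Appendix}

Let ${\cal M}_k[f]=\int_0^1dx\,x^{k-1}f$ and $S_p=\sum_{j=1}^kj^{-p}$. The
integrals below follow from
\begin{gather}
{\cal M}_k[1]=\frac1k,\qquad {\cal M}_k[Y]=-\frac{S_1}{k},\qquad
{\cal M}_k[Y^2]=\frac{S_1^2+S_2}{k},\nonumber\\
{\cal M}_k[Xf]=\partial_k{\cal M}_k[f],\qquad
\partial_kS_p=p\,(\z_{p+1}-S_{p+1}),\qquad
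{\cal M}_k[f]=\frac{f(1)-{\cal M}_k[xf']}{k},
\end{gather}
together with $x\leftrightarrow y$ and $\Li_2(x)+\Li_2(y)=\z_2-XY$. For
$Y\Li_n(x)$ we integrate by parts with the primitive
$[(x^k-1)Y-\sum_{j\le k}x^j/j]/k$ of $x^{k-1}Y$. For $\Li_n(-y/x)$ the recursion
starts from ${\cal M}_1[\Li_n(-y/x)]=-(n-1)\z_n$, valid for $n\ge2$.

\subsection*{Gluon fusion}

Put $\ell_n=\Li_n(x)-\z_n$ and $\sigma=S_{2,2}(x)-\frac14\z_4$, where $S_{n,p}$
are the Nielsen polylogarithms. Define
\begin{align}
u_1&=\ell_4-\f12\tX\ell_3+\z_2\ell_2-\f12\z_2X^2-\f1{48}X^4, &
u_2&=u_1+\f1{24}\tX^2E_X,\nonumber\\
u_3&=\sigma-i\pi\ell_3+\z_2\ell_2, &
u_4&=-S_{1,2}(x)+\z_2Y+i\pi\Li_2(x),\nonumber\\
u_5&=\ell_3-\tX\ell_2+\f{i\pi}2X^2-\pi^2X, &
u_6&=\sigma-\ell_4+\f12(X-i\pi)\ell_3+\f1{24}X^4+\f{i\pi}{12}X^3,\nonumber\\
u_7&=\ell_3+2\z_3-\tX\Li_2(x)-\f16X^3-2\z_2(X+Y), &
u_8&=u_4+\f{\pi^2}4X-\f18X^2(X+3i\pi).\nonumber
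\end{align}
The functions $F^L$ and $F^{SL}$ are $F^{L}_{-+-+}$ and $F^{SL}_{-+-+}$ of
\cite{BDD}, eqs.~(4.10) and (4.15), whose variables $x,y$ are minus ours. We
remove $\Li_4(-x/y)$ with eq.~(4.4) of that paper. Then $y^2F^L$ and $y^2F^{SL}$
are the sums of the first column in the upper and lower parts of
Table~\ref{tab:g}. Adding the other columns gives eq.~(\ref{fL}).

\begin{table}[p]
\centering
\renewcommand{\arraystretch}{1.4}
$\begin{array}{l|l|l}
\text{term} & \re\int_0^1dx & \frac1\pi\im\int_0^1dx\\ \hline
-2(1+x^2)u_2 & -\f{997}{324}+\f{289}{27}\z_2+\f{20}9\z_3 & \f{167}{54}-\f{20}9\z_2\\
2(1+6x+3x^2)u_3 & \f{3337}{648}-\f{139}{18}\z_2-\f{17}3\z_3 & -\f{503}{108}+\f{17}3\z_2\\
-\f23(8+15x-24x^2+x^3)u_4 & -\f{58381}{10368}+\f{245}{72}\z_2+\f{31}6\z_3 & \f{5107}{864}-\f{31}6\z_2\\
\f16(-15+15x^2+4x^3)u_5 & \f{5665}{1296}-\f{157}{12}\z_2 & -\f{929}{216}\\
\f1{12}(5+4x+3x^2)\tX E_X & -\f{571}{216}+\f{19}3\z_2 & \f{101}{36}\\
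\f13y^3\tX E_Y & -\f{2875}{10368}+\f7{24}\z_2+\f16\z_3 & \f{289}{864}-\f16\z_2\\
-2(1-x^2)(\z_3-\z_2\tY)+\f83\z_2xy & -\f13\z_2-\f43\z_3 & \f43\z_2\\
\f1{24}(9y^4+68y^2-8y)E_W & \f{335}{288}+\f{307}{45}\z_2 & 0\\
-\f1{24}(15+4x+29x^2)E_X & -\f{895}{648} & \f{173}{108}\\
\f1{24}(105+86y+103y^2-132/x)E_Y & \f{12913}{1296}-11\z_3 & -\f{2483}{216}+11\z_2\\
-\f1{12}(27+27y+83y^2+25y^3)\tY & \f{6413}{1728} & -\f{893}{144}\\
\f1{12}(27-135x+133x^2-25x^3)\tX & -\f{931}{1728} & -\f{29}{144}\\
\f98(E_Y/x^2+2\tY/x) & 0 & -\f94\\ \hline
-2(1+x^2)u_6 & -\f{2051}{972}-\f{28}{27}\z_2 & \f{337}{162}-\f{10}9\z_2\\
-2(1-x^2)u_1 & -\f{905}{972}+\f{121}{27}\z_2+\f{16}9\z_3 & \f{151}{162}-\f89\z_2\\
y(2x-y)u_7 & -\f7{54}-\f23\z_2 & -\f19\\
2(1-x^2)u_8 & \f{479}{162}-\f{31}9\z_2-\f43\z_3 & -\f{82}{27}+\f43\z_2\\
-\f14y^2(2x^2-y^2)E_W+(\z_2-\f12)y^2 & \f1{48}+\f35\z_2 & 0\\
-\f14(3y^2-2x)E_X & -\f{19}{18} & \f23\\
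\f14(1+y)^2E_Y & \f{139}{216} & -\f{29}{36}\\
\f12(1+y+3y^2+y^3)\tY & -\f{79}{96} & \f{11}8\\
\f12y(2x-y^2)\tX & \f{35}{288} & \f1{24}\\
-\f14(E_Y/x^2+2\tY/x) & 0 & \f12
\end{array}$
\caption{The terms of $y^2F^L$ (upper part) and $y^2F^{SL}$ (lower part), with
their integrals.}
\label{tab:g}
\end{table}

\subsection*{Quark annihilation}

The functions $A,B,D,E$ of eq.~(\ref{Phi2}) are $A_s,B_s,D_{2;s},E_{3;s}$ of
\cite{AGT} at $\mu^2=Q^2$. Each has the form
\begin{equation}
W=\frac xy\,W_1+W_2+x^2\,W_3+\frac{x^2}{y^2}\,W_4+(x\leftrightarrow y),
\end{equation}
and contributes to $\re p_2$ its colour factor times
\begin{equation}
\f38\,[W],\qquad
[W]=\int_0^1dx\,\Big(x^2W_1+xy\,W_2+x^3y\,W_3+\frac{x^3}{y}W_4\Big).
\label{W}
\end{equation}
Table~\ref{tab:q} lists $W_1$ and $W_2$. Their constant terms are
\begin{align}
k_{A1}&=\f{64}3\z_3+448\z_4, & k_{A2}&=-\f{296}3\z_2-\f{416}3\z_3+88\z_4,\nonumber\\
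k_{B1}&=\f{187}4-30\z_2-20\z_3+8\z_4, & k_{B2}&=-2-172\z_2+16\z_3+64\z_4,\nonumber\\
k_{D1}&=-\f{43417}{324}-\f{215}3\z_2+\f{479}9\z_3+\f{57}2\z_4, &
k_{D2}&=\f{122}3\z_2-8\z_3-30\z_4,\nonumber\\
k_{E1}&=\f{3401}{162}+\f{38}3\z_2-\f29\z_3, & k_{E2}&=\f{16}3\z_2 .
\end{align}
The other pieces are $E_3=E_4=0$ and
\begin{gather}
A_3=\f{32}3\re[u_5(x)-u_5(y)]-\f{64}3(X-Y),\qquad
D_3=-\f12B_3=6E_W-12(X-Y),\nonumber\\
(A_4,B_4,D_4)=(24,\,8,\,-6)\,X^2 .
\end{gather}
Keeping the four terms of eq.~(\ref{W}) in order, we find
\begin{align}
[A]={}&\big(-\f{352}{27}+\f{320}{27}\z_2+\f{128}9\z_3\big)
+\big(\f{2240}{243}-\f{376}{27}\z_2-\f{112}9\z_3\big)\nonumber\\
&+\big(\f2{81}-\f83\z_2\big)+\big(48\z_3-\f{502}9\big),\nonumber\\
[B]={}&\big(-\f{3191}{972}+\f{970}{27}\z_2-\f{164}9\z_3-\f{44}3\z_4\big)
+\big(\f{443}{162}-\f{184}9\z_2-\f{64}9\z_3\big)\nonumber\\
&+\big(2-\f{24}5\z_2\big)+\big(16\z_3-\f{502}{27}\big),\nonumber\\
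[D]={}&\big(-\f{32353}{972}-\f{493}{27}\z_2+\f{791}{27}\z_3+\f{31}2\z_4\big)
+\big(\f{637}{486}+\f{112}9\z_2+\f{32}9\z_3\big)\nonumber\\
&+\big(\f{12}5\z_2-1\big)+\big(\f{251}{18}-12\z_3\big),\nonumber\\
[E]={}&\big(\f{3533}{486}-\f29\z_2-\f2{27}\z_3\big)+\big(-\f{92}{243}-\f{16}{27}\z_2\big).
\end{align}
Multiplying by $\frac38$ gives eq.~(\ref{p2}).

\begin{table}[p]
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{0.95\textwidth}{!}{$\begin{array}{l|l|cccc}
f & \int_0^1dx\,x^2f & A_1 & B_1 & D_1 & E_1\\ \hline
\Li_4(-y/x) & -\f16\z_2+\z_3-\z_4 & 128 & -112 & 48 & \\
\Li_4(x) & -\f{11}{486}+\f1{27}\z_2-\f19\z_3+\f13\z_4 & -128 & & -16 & \\
\Li_4(y) & -\f{3247}{3888}+\f{85}{108}\z_2-\f{11}{18}\z_3+\f13\z_4 & 128 & -88 & 24 & \\
X\Li_3(x) & -\f{115}{972}+\f19\z_2-\f19\z_3 & & 48 & -8 & \\
Y\Li_3(x) & -\f{2989}{3888}+\f{71}{108}\z_2-\f7{18}\z_3-\f5{12}\z_4 & 128 & -128 & 56 & \\
X\Li_3(y) & -\f{7849}{3888}+\f{71}{108}\z_2+\f{10}9\z_3-\f5{12}\z_4 & & -16 & 8 & \\
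Y\Li_3(y) & -\f{6305}{1944}+\f{85}{36}\z_2-\f{11}{18}\z_3 & & -16 & 16 & \\
X^2\Li_2(x) & -\f{193}{324}+\f29\z_2+\f29\z_3 & & 8 & -8 & \\
Y^2\Li_2(x) & -\f{3575}{648}+\f{85}{54}\z_2+\f{22}9\z_3+2\z_4 & & -4 & 4 & \\
X^4 & \f8{81} & \f{16}3 & \f23 & \f13 & \\
X^3Y & \f{2179}{648}-\f29\z_2-\f23\z_3-2\z_4 & -\f{64}3 & \f{56}3 & -8 & \\
X^2Y^2 & \f{2657}{324}-\f{71}{27}\z_2-\f{26}9\z_3-\f13\z_4 & 32 & -32 & 14 & \\
XY^3 & \f{9469}{648}-\f{85}{18}\z_2-\f{11}3\z_3-2\z_4 & & -4 & 4 & \\
Y^4 & \f{3661}{162} & & 1 & & \\
\Li_3(x) & \f{11}{162}-\f19\z_2+\f13\z_3 & -\f{64}3 & -64 & 20 & \\
\Li_3(y) & \f{449}{648}-\f{11}{18}\z_2+\f13\z_3 & & 12 & -12 & \\
X\Li_2(x) & \f{31}{108}-\f29\z_2 & \f{64}3 & 64 & -20 & \\
Y\Li_2(x) & \f{227}{216}-\f{11}{18}\z_2-\f23\z_3 & & 12 & -12 & \\
X^3 & -\f2{27} & & & -\f{70}9 & \f{16}9\\
X^2Y & -\f{131}{108}+\f29\z_2+\f23\z_3 & & 44 & -16 & \\
XY^2 & -\f{80}{27}+\f{11}9\z_2+\f23\z_3 & & 6 & -6 & \\
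Y^3 & -\f{575}{108} & & 6 & -\f{44}9 & \f89\\
\Li_2(x) & -\f{11}{54}+\f13\z_2 & -128\z_2 & -48\z_2 & 32\z_2 & \\
X^2 & \f2{27} & 64\z_2-16 & 2-24\z_2 & \f{286}9-24\z_2 & -\f{76}9\\
XY & \f{71}{108}-\f13\z_2 & -128\z_2 & 112\z_2 & -48\z_2 & \\
Y^2 & \f{85}{54} & & -5-20\z_2 & \f{35}9-8\z_2 & -\f29\\
X & -\f19 & 48+\f{320}3\z_2 & -8-160\z_2-32\z_3 & -\f{44}3\z_2 & \f{32}3\z_2\\
Y & -\f{11}{18} & -128\z_3 & -39-108\z_2+144\z_3 & 57-\f{52}3\z_2-72\z_3 & \f{16}3\z_2-10\\
1 & \f13 & k_{A1} & k_{B1} & k_{D1} & k_{E1}\\ \hline\hline
f & \int_0^1dx\,xy\,f & A_2 & B_2 & D_2 & E_2\\ \hline
\Li_4(x) & -\f{553}{7776}+\f{19}{216}\z_2-\f5{36}\z_3+\f16\z_4 & & -80 & 16 & \\
X\Li_3(x) & -\f{1241}{3888}+\f{19}{72}\z_2-\f5{36}\z_3 & & 32 & & \\
Y\Li_3(x) & -\f{2357}{3888}+\f{37}{108}\z_2+\f5{36}\z_3-\f5{24}\z_4 & 64 & -128 & 48 & \\
X^2\Li_2(x) & -\f{187}{162}+\f{19}{36}\z_2+\f5{18}\z_3 & & 8 & -8 & \\
X^4 & \f{211}{324} & & \f{14}3 & -\f43 & \\
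X^2Y^2 & \f{1231}{324}-\f{37}{27}\z_2-\f{10}9\z_3-\f16\z_4 & 8 & -16 & 6 & \\
\Li_3(x) & \f{155}{1296}-\f5{36}\z_2+\f16\z_3 & \f{416}3 & -152 & 64 & \\
X\Li_2(x) & \f{173}{432}-\f5{18}\z_2 & -\f{416}3 & 152 & -64 & \\
X^3 & -\f{65}{216} & & \f{44}3 & -\f{112}9 & \f{16}9\\
X^2Y & -\f{197}{216}+\f5{18}\z_2+\f13\z_3 & -64 & 60 & -24 & \\
X^2 & \f{19}{108} & 16 & 16\z_2-24 & \f{298}9-40\z_2 & -\f{52}9\\
XY & \f{37}{108}-\f16\z_2 & -\f83 & 28+64\z_2 & -14-32\z_2 & \\
X & -\f5{36} & \f{80}3+\f{224}3\z_2-64\z_3 & -58-64\z_2+96\z_3 & \f{538}9-\f{296}3\z_2-48\z_3 & \f{32}3\z_2-\f{76}9\\
1 & \f16 & k_{A2} & k_{B2} & k_{D2} & k_{E2}
\end{array}$}
\caption{The coefficient of each function $f$ in $W_1$ (upper part) and $W_2$
(lower part), with the integral of $f$. Empty entries are zero. In $W_2$, terms
related by $x\leftrightarrow y$ have been combined.}
\label{tab:q}
\end{table}

It remains to derive eq.~(\ref{phi2}). In $4-2\e$ dimensions and at $\mu^2=-Q^2$,
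the subtraction of \cite{Catani} is built from
\begin{equation}
I(\e)=-C_F\frac{e^{\e\gamma_E}}{\Gamma(1-\e)}\Big(\frac1{\e^2}+\frac3{2\e}\Big),\qquad
K=\big(\f{67}{18}-\z_2\big)C_A-\f59n_f .
\end{equation}
In our normalization, the bare one- and two-loop coefficients of $F_q$ \cite{FF}
satisfy
\begin{align}
F^{(1)}={}&I(\e)+C_F\big[-5+\e(2\z_3-12)+\e^2(-26+\f52\z_2+3\z_3+3\z_4)\big]+{\cal O}(\e^3),\nonumber\\
F^{(2)}\big|_{\e^0}={}&C_F^2\big(\f{5317}{96}+\f{41}8\z_2-\f{45}2\z_3-\f{65}8\z_4\big)
+C_Fn_f\big(\f{9989}{1296}+\f{19}{18}\z_2-\f{13}{18}\z_3\big)\nonumber\\
&+C_FC_A\big(-\f{120205}{2592}-\f{251}{36}\z_2+\f{755}{36}\z_3+\f{11}2\z_4\big).
\end{align}
The two-loop finite remainder is the $\e^0$ term of\footnote{The ratio of Gamma
functions is that of \cite{Catani,AGOT}. It is printed inverted in eq.~(3.13) of
the preprint of \cite{AGT}.}
\begin{equation}
F^{(2)}-\frac{b_0}{\e}\big(F^{(1)}-I\big)-IF^{(1)}+\frac12I^2
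-e^{-\e\gamma_E}\frac{\Gamma(1-2\e)}{\Gamma(1-\e)}\Big(\frac{b_0}{\e}+K\Big)I(2\e).
\end{equation}
The single-pole term $H^{(2)}$ of the subtraction has no $\e^0$ part. The
remainder is linear in $\ln(-Q^2/\mu^2)$ with a real coefficient, so continuing to
$\mu^2=Q^2$ does not change its real part. Expanding in $\e$ gives
eq.~(\ref{phi2}).

\end{document}
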